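\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\expec}{\mathbb{E}}
\DeclareMathOperator{\var}{var}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ul}{\underline}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Pilot Length and the Capacity Pre-log of Multi-Cell TDD Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the downlink of a time division duplex (TDD) system with $L$ cells, $K$ users per cell, $M$ antennas per base station and pilots of length $\tau$. Fading is i.i.d.\ Rayleigh, and the base stations share neither data nor channel estimates. If two users have the same pilot, the minimum rate is at most $\frac12\log M+O(1)$. We show that suitable non-orthogonal pilots remove this barrier, with a length that does not grow with the number of cells. For almost all propagation factors and every $L$, pilots of length $2K$ give each user a pre-log of $3/5$, and pilots of length $\tau\ge K$ give $1-O\big(\frac K\tau\log\frac{2\tau}K\big)$. We also prove a converse for arbitrary pilots and codes. Together, the bounds determine the pre-log lost to pilot contamination within one logarithmic factor, over the whole range $K\le\tau<KL$.
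\end{abstract}

\section{Introduction}

A TDD base station learns its downlink channels from uplink pilots. A large network has more users than pilot symbols, so a beam aimed at one user also reaches users in other cells. Jose, Ashikhmin, Marzetta and Vishwanath \cite[Theorem~3]{JAMV} quantified this \emph{pilot contamination} for one user per cell, a common pilot and precoding along the channel estimate. Their achievable rate tends to a finite limit as the number of antennas $M$ grows. Other transmission schemes are now known to give rates that grow like $\log M$ \cite{SMMO1,SMMO2}. The question in this paper is how large the coefficient of $\log M$, called the \emph{pre-log}, can be when both the pilots and the codes are optimized.

Two users already show the difficulty. If they send the same pilot, every base station delivers to them two scaled copies of one coherent signal. Their pre-logs then sum to at most one. Hence any fixed assignment from an orthogonal pilot book leaves some user with pre-log at most $1/2$, unless the book has $KL$ sequences.

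We prove that pilots can be far shorter than this. Let $d$ be the best pre-log available to all users at once, and put $\kappa=K-\lfloor\tau/L\rfloor$, which equals $K$ when $L>\tau$. For $K\le\tau<KL$ and almost all propagation factors, we show that
\begin{equation}\label{eq:intro}
\frac{\kappa}{\tau+\kappa}\;\le\;1-d\;\le\;C_0\,\frac{\kappa}{\tau}\log\frac{2\tau}{K},
\end{equation}
where $C_0$ is an absolute constant. Thus $O(K\epsilon^{-1}\log\epsilon^{-1})$ pilot symbols give every user pre-log $1-\epsilon$, however many cells interfere. Already $2K$ symbols give $3/5$.

\subsection{Related Work}

Marzetta \cite{Mar} studied the saturation effect in the limit of infinitely many antennas. Large-scale fading precoding removes it by sharing data among base stations \cite{AML}. It also disappears when users with a common pilot have sufficiently different spatial covariances \cite{YGFL,BHS}. Neither resource is present in the model of \cite{JAMV}, which we keep. Non-orthogonal pilots are designed in \cite{AYSK,VBL} for signal-to-interference objectives.

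The closest work is by Shahrbaf Motlagh, Majhi, Mitran and Ochiai \cite{SMMO1,SMMO2}. They obtain unbounded rates in this model by decoding the contaminating signals fully or in part. Full decoding gives pre-log $1/L$. All these schemes reuse pilots, so their pre-log cannot exceed $1/2$.

Our precoding uses interference alignment with monomials in the channel gains, due to Cadambe and Jafar \cite{CJ} and, for constant channels, to Motahari et al.\ \cite{MGMK}. The layered inputs follow \cite{WSV,SB}. Applied directly to a system with pilot reuse, these methods give $1/2$. For transmitters with $\tau$ antennas and generic channel vectors, alignment gives $\tau/(\tau+K)$ \cite{GJ,SY}, and our converse adapts the genie argument used in that setting. The achievability results do not carry over, because here the effective channel vectors from all base stations to one user are \emph{collinear}: each is a multiple of that user's pilot. Our main contribution is a pilot construction that permits alignment despite this constraint.

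\subsection{Organization}

Section~\ref{sec:model} gives the model. Section~\ref{sec:scheme} reduces achievability to an algebraic design problem. Section~\ref{sec:conv} proves the converse, Section~\ref{sec:design} constructs the designs, and Section~\ref{sec:conc} concludes.

\subsection{Notation}

Matrices are bold and signal vectors are underlined. Transpose and Hermitian transpose are $(\cdot)^T$ and $(\cdot)^\dagger$. Logarithms have base two, $x_+=\max\{x,0\}$, and $t^\alpha=\prod_jt_j^{\alpha_j}$. A set $\mathcal A\subset\mathbb Z_{\ge0}^m$ is a \emph{down-set} if $a\in\mathcal A$ and $0\le a'\le a$ (coordinatewise) imply $a'\in\mathcal A$.

\section{Multi-Cell TDD System Model}\label{sec:model}

There are $L\ge2$ cells. Cell $l$ has a base station with $M$ antennas and a set $\mathcal U_l$ of $K$ single-antenna users. The cell of user $u$ is $l(u)$. The reciprocal channel between $u$ and base station $l$ is the row vector $\sqrt{\beta_{ul}}\,\ul h_{ul}$. The entries of all $\ul h_{ul}$ are i.i.d.\ $\mathcal{CN}(0,1)$ and unknown to all terminals. They are constant over blocks of $T$ symbols and independent between blocks. All noises are i.i.d.\ $\mathcal{CN}(0,1)$. The forward and reverse powers $p_f,p_r>0$ are fixed.

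The propagation factors $\beta_{ul}>0$ are fixed and known everywhere. We call them \emph{generic} if they are algebraically independent over $\Q$. This excludes a set of Lebesgue measure zero.

\section{Communication Scheme}\label{sec:scheme}

\subsection{Uplink Training}

In each block, user $u$ sends $\sqrt{p_r\tau}\,\ul\psi_u$, where $\ul\psi_u\in\mathbb C^\tau$ is a unit vector and $\tau<T$. The pilots are the same in every block, and may depend on $M$ and on the propagation factors. Base station $l$ observes the $\tau\times M$ matrix
\[
\mathbf Y_l=\sum_u\sqrt{p_r\tau\beta_{ul}}\;\ul\psi_u\ul h_{ul}+\mathbf W_l .
\]
Its columns are i.i.d.\ with covariance $\mathbf\Sigma_l=\mathbf I+p_r\tau\sum_u\beta_{ul}\ul\psi_u\ul\psi_u^\dagger$. Gaussian MMSE estimation gives
\begin{equation}\label{eq:mmse}
\ul h_{ul}=\sqrt{p_r\tau\beta_{ul}}\;\ul\psi_u^\dagger\mathbf\Sigma_l^{-1}\mathbf Y_l+\tilde{\ul h}_{ul}.
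\end{equation}
The error $\tilde{\ul h}_{ul}$ has mean zero and covariance at most $\mathbf I$, and is independent of all training signals.

\subsection{Downlink Transmission}

In each remaining symbol, base station $l$ sends $\ul s_l\in\mathbb C^M$ and user $u$ receives
\[
x_u=\sum_l\sqrt{p_f\beta_{ul}}\;\ul h_{ul}\ul s_l+z_u .
\]
A code may span many blocks. The vector $\ul s_l$ is an arbitrary function of the independent messages $W_u$, $u\in\mathcal U_l$, and of the training signals at base station $l$. The average of $\expec\|\ul s_l\|^2$ over the code is at most one. Each user decodes from its own received sequence.

\subsection{Achievable Rates}

Rates are measured per downlink symbol. Training overhead is included in Corollary~\ref{cor:net}. Let $R^*(M)$ be the supremum of $\min_uR_u$ over all pilots and all rate tuples achievable with vanishing error probability, and let
\[
d^-=\liminf_{M\to\infty}\frac{R^*(M)}{\log M},\qquad d^+=\limsup_{M\to\infty}\frac{R^*(M)}{\log M}.
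\]
The bounds (\ref{eq:intro}) will hold for both quantities.

A \emph{design} of length $q$ and ratio $D/N$ consists of nonzero vectors $\ul\phi_u\in\R^q$, vectors $\ul b_{u1},\dots,\ul b_{uD}\in\R^q$, nonzero reals $\gamma_{ul}$ for $l\ne l(u)$, and $\Q$-subspaces $\mathcal N_u\subset\R$ of dimension at most $N$, such that:
\begin{enumerate}
\item[(D1)] for each $u$, the $D$ numbers $\ul\phi_u^T\ul b_{ui}$ are linearly independent over $\Q$;
\item[(D2)] $\ul\phi_u^T\ul b_{vi}=0$ if $u\ne v$ are in the same cell;
\item[(D3)] $\gamma_{ul}\,\ul\phi_u^T\ul b_{vi}\in\mathcal N_u$ if $v\in\mathcal U_l$ and $l\neq l(u)$.
\end{enumerate}
The \emph{field} of the design is generated by the $\gamma_{ul}$ and the entries of these vectors. A design can be lengthened by appending zeros.

\begin{lemma}\label{lem:rate}
Suppose that the propagation factors are algebraically independent over the field of a design of length $\tau$ and ratio $\rho$. Then $d^-\ge\rho/(1+\rho)$.
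\end{lemma}

\begin{IEEEproof}
Take $\ul\psi_u=\ul\phi_u/\|\ul\phi_u\|$. Consider the $\nu=KL(L-1)$ numbers $\lambda_{ul}=\beta_{ul}/\gamma_{ul}$, $l\neq l(u)$. Fix integers $B,Q\ge2$, and let $\Lambda_B$ be the set of the $B^\nu$ monomials in these numbers with exponents in $\{0,\dots,B-1\}$. A \emph{digit} of user $v$ is an array of integers $\xi_{vi\omega}\in\{1,\dots,Q\}$, indexed by $i\le D$ and $\omega\in\Lambda_B$. From the digits of its users, base station $l$ forms
\[
\ul a_l=\sum_{v\in\mathcal U_l}\sum_{i,\omega}\xi_{vi\omega}\,\omega\,\ul b_{vi}.
\]
By (D2), the number $S_u=\sum_l\beta_{ul}\ul\phi_u^T\ul a_l$ equals
\[
\beta_{u\,l(u)}\sum_{i,\omega}\xi_{ui\omega}\,\omega\,\ul\phi_u^T\ul b_{ui}
+\sum_{l\ne l(u)}\sum_{v\in\mathcal U_l}\sum_{i,\omega}\xi_{vi\omega}(\lambda_{ul}\omega)(\gamma_{ul}\ul\phi_u^T\ul b_{vi}).
\]
By algebraic independence, $S_u$ determines the coefficient of each monomial $\beta_{u\,l(u)}\omega$. By (D1), it therefore determines the digit of $u$.

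Choose a basis of $\mathcal N_u$ in which the finitely many numbers in (D3) have integer coordinates. Since $\lambda_{ul}\omega\in\Lambda_{B+1}$, the set $\mathcal S_u$ of possible values of $S_u$ has size at most
\[
Z=Q^{DB^\nu}(cQ)^{N(B+1)^\nu},
\]
with $c\ge1$ independent of $Q$. Let $\delta>0$ be the least gap between distinct points of any one $\mathcal S_u$. Neither $Z$ nor $\delta$ depends on $M$.

Fix $0<\epsilon<1/2$ and put $J=\lfloor(1-2\epsilon)\log M/\log Z\rfloor$. Give each user $J$ independent uniform digits, and transmit
\[
\ul s_l=\frac{c_1}{J\sqrt M}\,\mathbf Y_l^\dagger\sum_{k=1}^J\mu_k\,\ul a_l^{(k)} .
\]
Here the $\mu_k$ lie in the complex unit disc and are common to all cells. A small constant $c_1>0$, independent of $M$, meets the power constraint for all digits. The vector $\ul h_{ul}\mathbf Y_l^\dagger$ is a sum of $M$ i.i.d.\ terms with mean $\sqrt{p_r\tau\beta_{ul}}\,\ul\psi_u^\dagger$ and finite variance. Hence, after a known scaling, user $u$ observes $\sum_k\mu_kS_u^{(k)}$ plus an error of second moment $O(J^2/M)$.

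Let $\eta^2=M^{\epsilon-1}$, and draw the $\mu_k$ independently and uniformly from the disc. Two distinct sequences in $\mathcal S_u^J$ give sums within distance $\eta$ with probability at most $\eta^2/\delta^2$. To see this, condition on all multipliers except one at which the sequences differ. The probability that some user has a competing sum within $\eta$ of the true one is thus at most $KLZ^J\eta^2/\delta^2=O(M^{-\epsilon})$. Fix multipliers for which this bound holds on average over the digits. By Chebyshev's inequality, the observation error reaches $\eta/2$ with probability $O(J^2M^{-\epsilon})$. So every user recovers its digits with probability tending to one.

By Fano's inequality, the mutual information between these digits and $x_u$ is at least $(1-o(1))JDB^\nu\log Q$. This rate is achieved by random coding across blocks, separately for each downlink position in the block. Therefore $d^-\ge(1-2\epsilon)DB^\nu\log Q/\log Z$. Letting $\epsilon\to0$, then $Q\to\infty$, then $B\to\infty$ gives $D/(D+N)$.
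\end{IEEEproof}

\section{Pilot Contamination Analysis}\label{sec:conv}

In this section the positive propagation factors are arbitrary. The $O(1)$ terms do not depend on $M$, the pilots or the code.

\begin{lemma}\label{lem:genie}
Let $\mathcal B$ be a set of users, and let $\mathcal E\subset\mathcal U_l\setminus\mathcal B$ for some cell $l$. Suppose that each pilot in $\mathcal E$ is a linear combination of the pilots in $\mathcal B$, with coefficients of modulus at most one. Then all achievable rates satisfy
\[
\sum_{u\in\mathcal B\cup\mathcal E}R_u\le|\mathcal B|\log M+O(1).
\]
\end{lemma}

\begin{IEEEproof}
Consider a code with $n$ downlink symbols. At each symbol, define
\[
\ul v_j=\sqrt{p_fp_r\tau}\,\mathbf\Sigma_j^{-1}\mathbf Y_j\ul s_j,\qquad g_u=\ul\psi_u^\dagger\sum_j\beta_{uj}\ul v_j .
\]
Let $G_u$ be the sequence of the $g_u$ rounded to Gaussian integers. Let $\mathcal G$ consist of all training signals and all messages of users outside $\mathcal B\cup\mathcal E$. The chain rule gives
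\begin{align}
H(W_{\mathcal B},W_{\mathcal E}|\mathcal G)\le{}&H(G_{\mathcal B}|\mathcal G)+H(W_{\mathcal B}|G_{\mathcal B},\mathcal G)\nonumber\\
&+H(G_{\mathcal E}|G_{\mathcal B},W_{\mathcal B},\mathcal G)+H(W_{\mathcal E}|G_{\mathcal E},\mathcal G).\label{eq:chain}
\end{align}

For the first term, note that $|g_u|^2\le O(1)\sum_j\|\mathbf Y_j\|_F^2\sum_j\|\ul s_j\|^2$ and $\expec\|\mathbf Y_j\|_F^2=O(M)$. The rounded value of a complex variable with second moment $P$ has entropy at most $\log(1+P)+O(1)$. Apply this conditionally on the training signals. Then use $\log(1+ab)\le\log(1+a)+\log(1+b)$, Jensen's inequality and the power constraint. This gives $H(G_u|\mathcal G)\le n(\log M+O(1))$.

For the second and fourth terms, (\ref{eq:mmse}) gives $x_u-g_u=\sum_j\sqrt{p_f\beta_{uj}}\,\tilde{\ul h}_{uj}\ul s_j+z_u$. The estimation errors are independent of the inputs, so this difference has average power $O(1)$. Hence
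\[
I(W_u;x_u^n|G_u,\mathcal G)\le h(x_u^n-G_u)-h(z_u^n)\le nO(1).
\]
With Fano's inequality, $H(W_u|G_u,\mathcal G)\le nO(1)+o(n)$.

For the third term, $W_{\mathcal B}$ and $\mathcal G$ determine $\ul v_j$ for every $j\ne l$. Then $G_{\mathcal B}$ determines $\ul\psi_u^\dagger\ul v_l$, $u\in\mathcal B$, up to a bounded error. By hypothesis, the same holds for $u\in\mathcal E$. Each symbol of $G_{\mathcal E}$ is left with $O(1)$ possible values, so this term is $nO(1)$. Dividing (\ref{eq:chain}) by $n$ and letting $n\to\infty$ proves the lemma.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
Let $1\le\tau<KL$ and $\kappa=K-\lfloor\tau/L\rfloor$. Then
\[
R^*(M)\le\frac{\tau}{\tau+\kappa}\log M+O(1).
\]
If two users have the same pilot, then $\min_uR_u\le\frac12\log M+O(1)$.
\end{theorem}

\begin{IEEEproof}
Among the sets of users whose pilots form a basis of the span of all pilots, choose $\mathcal B$ so that this basis has the largest volume. By Cramer's rule, every pilot has coordinates of modulus at most one in it. As $|\mathcal B|\le\tau$, some cell $l$ contains at most $\lfloor\tau/L\rfloor$ members of $\mathcal B$. Lemma~\ref{lem:genie} with $\mathcal E=\mathcal U_l\setminus\mathcal B$ gives $(|\mathcal B|+\kappa)\min_uR_u\le|\mathcal B|\log M+O(1)$, and the first claim follows. For the second, let $\mathcal B$ and $\mathcal E$ each consist of one of the two users.
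\end{IEEEproof}

\begin{remark}
Achievability needs some condition on the propagation factors. If they are all equal, every $g_u$ is a bounded combination of those indexed by the basis $\mathcal B$. The same proof, with all other users in $\mathcal E$, then gives $d^+\le\tau/(KL)$.
\end{remark}

\section{Multi-Cell Alignment-Based Precoding}\label{sec:design}

We first treat one user per cell, and label both users and cells by $1,\dots,L$. Condition (D2) is then empty. The \emph{trivial design}, with $\ul\phi_u=\ul b_{u1}=\gamma_{ul}=1$ and $\mathcal N_u=\Q$, has length one and ratio one.

\subsection{Pilots from Square Roots}

Let $t_0,t_1,\dots,t_m$ be algebraically independent real numbers. For $1\le u\le L$ and $1\le j\le m$, and for each set $S$ of such pairs, define
\[
y_{uj}=\sqrt{t_j^2+u},\qquad w_S=\prod_{(u,j)\in S}(y_{uj}-t_j).
\]
Write $t=(t_1,\dots,t_m)$ and $y_u=(y_{u1},\dots,y_{um})$. For a finite down-set $\mathcal A$, let $V_{\mathcal A}$ be the $\Q$-span of the numbers $t^\alpha w_S$ with $\alpha\in\mathcal A$ and $S$ arbitrary.

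In the basis $w_S$, multiplication by any of the square roots raises the degree in $t$ by at most one. This is what makes our ratios independent of $L$. The basis is an elementary instance of the linear modules of \cite{HUB}.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item[(a)] The numbers $t^\alpha w_S$ are linearly independent over $\Q$. In particular, $\dim V_{\mathcal A}=2^{mL}|\mathcal A|$.
\item[(b)] If $\alpha,c\ge0$ and $\alpha+c\in\mathcal A$, then $y_l^\alpha y_u^cw_S\in V_{\mathcal A}$ for all $l,u,S$.
\item[(c)] For each $l$, the numbers $y_l^\alpha w_S$ with $\alpha\in\mathbb Z^m$ are linearly independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The $t_j^2+u$ are pairwise non-associate irreducibles of $\Q[t]$, so no nonempty product of distinct ones is a square in $\Q(t)$. By Kummer theory, the $2^{mL}$ products of distinct $y_{uj}$ are linearly independent over $\Q(t)$. The $w_S$ arise from them by a unitriangular change of basis. This proves (a).

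From $y_{uj}(y_{uj}-t_j)=u-t_j(y_{uj}-t_j)$, we get
\begin{equation}\label{eq:mult}
y_{uj}w_S=\begin{cases}t_jw_S+w_{S\cup\{(u,j)\}},&(u,j)\notin S,\\-t_jw_S+u\,w_{S\setminus\{(u,j)\}},&(u,j)\in S.\end{cases}
\end{equation}
Iterating gives (b). It also shows, for $\alpha\ge0$, that $y_l^\alpha w_S$ is $\pm t^\alpha w_S$ plus terms of lower total degree in $t$. After clearing negative exponents, (c) follows from (a).
\end{IEEEproof}

\begin{lemma}\label{lem:two}
For one user per cell and every $L$, there is a design of length $2$ and ratio $3/2$.
\end{lemma}

\begin{IEEEproof}
Take $m=1$, $\ul\phi_u=(1,y_u)^T$ and $\gamma_{ul}=y_u-y_l$. Base station $l$ uses the $3\cdot2^L$ vectors
\[
w_S(1,0)^T,\qquad w_S(y_l,1)^T,\qquad t\,w_S(y_l,1)^T .
\]
Since $(y_u-y_l)(y_u+y_l)=u-l$, the numbers in (D3) are $(y_u-y_l)w_S$, $(u-l)w_S$ and $(u-l)tw_S$. They lie in $V_{\{0,1\}}$, which has dimension $2\cdot2^L$. The numbers in (D1) are $w_S$, $2y_lw_S$ and $2ty_lw_S$. By (\ref{eq:mult}), their leading terms are $w_S$, $\pm2tw_S$ and $\pm2t^2w_S$, so they are independent.
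\end{IEEEproof}

\subsection{Functions with a Common Order of Vanishing}

For longer pilots, we use functions whose values at all users lie in one space $V_{\mathcal A}$. Each base station selects those that vanish to some order $r$ at its own user, and divides out this zero. Its own user then receives the $r$-th Taylor coefficients. The next lemma shows that these coefficients can span a much larger space than the values.

Let $n\ge1$ and $m=8n$. Fix a linear code $\mathcal C\subset\F_2^m$ of dimension $n$ and minimum weight at least $m/4$. It exists because, for a uniform generator matrix, each of the $2^n-1$ nonzero messages has a codeword of weight below $m/4$ with probability at most $e^{-m/8}=e^{-n}$. In exponents, we regard codewords as integer vectors with entries $0$ and $1$.

Let $s_1,\dots,s_m,\zeta$ be indeterminates, and put
\[
y_j=s_j\sqrt{1+\zeta/s_j^2}\in\Q[s_1^{\pm1},\dots,s_m^{\pm1}][[\zeta]] .
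\]

\begin{lemma}\label{lem:core}
There are a nonempty finite down-set $\mathcal A$, an integer $r\ge1$, and at least $2^n|\mathcal A|/15$ elements $F_i$ of
\[
\mathcal P=\mathrm{span}_\Q\{\zeta^ks^\alpha y^c:\ 0\le k<124m,\ c\in\mathcal C,\ \alpha\ge0,\ \alpha+c\in\mathcal A\}
\]
such that $F_i=\ell_i(s)\zeta^r+O(\zeta^{r+1})$, where the Laurent polynomials $\ell_i$ are linearly independent over $\Q$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: coset weights.} For $a\in\{0,\dots,m\}^m$ and $x\in\F_2^m$, let
\[
p(a,x)=\min_{\sigma\in x+\mathcal C^\perp}\ \sum_{j:\sigma_j=1}a_j,\qquad\pi(a)=\expec_x\,p(a,x),
\]
with $x$ uniform. The function $\pi$ is nondecreasing in each coordinate, and increases by at most $m$ when every coordinate increases by one. The function $p(a,\cdot)$ is invariant under $\mathcal C^\perp$, so its Fourier coefficients $\hat p(c)$ vanish outside $\mathcal C$. Flipping $x_j$ changes it by at most $a_j\le m$. By Parseval's identity,
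\begin{equation}\label{eq:var}
m\var_x p(a,x)\le4\sum_{c\in\mathcal C}\mathrm{wt}(c)\,\hat p(c)^2=\sum_{j=1}^m\expec_x\big(p(a,x+e_j)-p(a,x)\big)^2\le m^3,
\end{equation}
where $e_j$ is the $j$-th unit vector. So the standard deviation of $p(a,\cdot)$ is at most $m$.

\emph{Step 2: the down-set.} Let $g(\theta)$ count the $a\in\{0,\dots,m-1\}^m$ with $\pi(a)\le\theta$. Let $\theta_0\ge0$ maximize $g(\theta)e^{-\theta/m}$ over $\R$. The maximum is attained at one of the finitely many values of $\pi$. Put $g_0=g(\theta_0)\ge1$ and
\[
\mathcal A=\{a\in\{0,\dots,m\}^m:\ \pi(a)\le\theta_0+m\}.
\]
This is a down-set. It contains at least $g_0$ vectors with all entries positive, obtained by adding $(1,\dots,1)$ to those counted by $g_0$.

In a down-set, the layer $a_j=m$ is no larger than any of the $m$ layers below it. Applying this to each coordinate in turn, we get for every $\theta$
\[
\#\{a\in\{0,\dots,m\}^m:\pi(a)\le\theta\}\le(1+1/m)^mg(\theta)\le g_0\,e^{1+(\theta-\theta_0)/m}.
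\]
Evaluating at $\theta_0+m$, and integrating up to that point, gives
\begin{equation}\label{eq:size}
|\mathcal A|\le e^2g_0,\qquad\sum_{a\in\mathcal A}(\theta_0+m-\pi(a))\le e^2mg_0 .
\end{equation}

Let $r_0=\lceil\theta_0\rceil+3m$. Let $X$ range over the $2^n$ cosets of $\mathcal C^\perp$, and write $p(a,X)$ for the value of $p(a,\cdot)$ on $X$. For $a\in\mathcal A$,
\[
(r_0-p(a,X))_+\le(2m+1)+(\theta_0+m-\pi(a))+|\pi(a)-p(a,X)| .
\]
From (\ref{eq:var}), (\ref{eq:size}) and $m\ge8$, it follows that
\begin{equation}\label{eq:deficit}
\sum_{a\in\mathcal A}\sum_X(r_0-p(a,X))_+\le e^2(4m+1)2^ng_0\le31m\,2^ng_0 .
\end{equation}
Call $(a,X)$ \emph{good} if $a\in\mathcal A$ has all entries positive and $p(a,X)\le r_0$. Since $r_0\ge\pi(a)+2m$ on $\mathcal A$, Chebyshev's inequality gives at least $\frac342^ng_0$ good pairs.

\emph{Step 3: generators of known order.} Let $\mathcal F$ be the $\Q[\zeta]$-span of $\mathcal P$. Define
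\[
f_{a,\sigma}=\prod_j\big(s_j+(-1)^{\sigma_j}y_j\big)^{a_j},\qquad f_{a,X}=\sum_{\sigma\in X}f_{a,\sigma}.
\]
We claim that the $f_{a,X}$ with $a\in\mathcal A$ span $\mathcal F$ over $\Q[\zeta]$. Work in the ring $\Q[\zeta,s,y]$ modulo the relations $y_j^2=s_j^2+\zeta$. Consider the $\Q[\zeta]$-span of all $s^\alpha y^b$ with $\alpha,b\ge0$ and $\alpha+b\in\mathcal A$. Because $\mathcal A$ is a down-set, those with $b\in\{0,1\}^m$ already span it. Changing variables to $s_j\pm y_j$ and using $(s_j+y_j)(s_j-y_j)=-\zeta$ shows that the $f_{a,\sigma}$, $a\in\mathcal A$, also span it. Now sum over the automorphisms $y_j\mapsto(-1)^{\sigma_j}y_j$, $\sigma\in\mathcal C^\perp$. In the first spanning set, exactly the terms with $b\in\mathcal C$ survive. The second set is sent to the $f_{a,X}$. This proves the claim.

As power series, $s_j+y_j=2s_j+O(\zeta)$ and $s_j-y_j=-\zeta/(2s_j)+O(\zeta^2)$. Hence $f_{a,X}$ has order exactly $p(a,X)$ in $\zeta$. Up to sign, its leading coefficient is the sum of the monomials $\prod_j(2s_j)^{(-1)^{\sigma_j}a_j}$ over the minimizing $\sigma\in X$. When all $a_j>0$, such a monomial determines $a$ and $\sigma$. The leading coefficients of the good pairs are therefore linearly independent.

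\emph{Step 4: bounding the degree in $\zeta$.} For a space $\mathcal X$ of power series, let $J_{\mathcal X}(r)$ be the dimension over $\Q$ of its image modulo $\zeta^r$. Then $J_{\mathcal X}(r+1)-J_{\mathcal X}(r)$ is the dimension of the space of coefficients of $\zeta^r$ in those elements of $\mathcal X$ that are divisible by $\zeta^r$.

Step 3 and (\ref{eq:deficit}) give $J_{\mathcal F}(r_0)\le31m2^ng_0$. For $r\ge r_0$, the elements $\zeta^{r-p(a,X)}f_{a,X}$ with $(a,X)$ good give $J_{\mathcal F}(r+1)-J_{\mathcal F}(r)\ge\frac342^ng_0$. Put $\Delta=124m$. Since $\mathcal F=\mathcal P+\zeta^\Delta\mathcal F$, we have $J_{\mathcal F}(r_0+\Delta)\le J_{\mathcal P}(r_0+\Delta)+J_{\mathcal F}(r_0)$. Also $J_{\mathcal P}(r_0)\le J_{\mathcal F}(r_0)$. Therefore
\begin{align*}
J_{\mathcal P}(r_0+\Delta)-J_{\mathcal P}(r_0)&\ge J_{\mathcal F}(r_0+\Delta)-2J_{\mathcal F}(r_0)\\
&\ge\big(\tfrac34\Delta-31m\big)2^ng_0=\tfrac12\Delta\,2^ng_0 .
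\end{align*}
So some $r$ with $r_0\le r<r_0+\Delta$ has $J_{\mathcal P}(r+1)-J_{\mathcal P}(r)\ge2^{n-1}g_0$. By (\ref{eq:size}) and $2e^2<15$, this is at least $2^n|\mathcal A|/15$.
\end{IEEEproof}

\subsection{Pilots and Precoders of Arbitrary Length}

\begin{lemma}\label{lem:long}
For one user per cell, every $L$ and every $q\ge1$, there is a design of length $q$ and ratio at least $c_0q/\log(2q)$, where $c_0=1/30000$.
\end{lemma}

\begin{IEEEproof}
For $q<2000$, use the trivial design. Otherwise, take the largest $n$ with $1000n2^n\le q$. Then $q<2000(n+1)2^n$ and $n+1\le\log(2q)$. It is thus enough to obtain ratio $2^n/15$ with length $1000n2^n=125m2^n$.

For real $z>0$, let $y(z)$ have entries $\sqrt{t_j^2+z}$. The pilots are
\[
\ul\phi_u=\big(u^k\,y(u)^c\big)_{0\le k<125m,\ c\in\mathcal C}.
\]
Call $G(z)=\sum_{c\in\mathcal C}P_c(z)y(z)^c$ \emph{admissible} if the $P_c$ are polynomials of degree less than $125m$. Its coefficient vector $\ul b$ satisfies $\ul\phi_u^T\ul b=G(u)$.

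Fix a cell $l$, and substitute $s=y_l$ and $\zeta=z-l$ in Lemma~\ref{lem:core}. We obtain functions $F_{li}(z)=\sum_{b\in\mathcal C}P_{ib}(z)y(z)^b$ with $\deg P_{ib}<124m$ and
\[
F_{li}(z)=\ell_i(y_l)(z-l)^r+O((z-l)^{r+1}).
\]
Let $T_c$ be the Taylor polynomial of $1/y(z)^c$ at $z=l$, up to degree $r-1$, and put
\[
\Gamma_l(z)=\sum_{c\in\mathcal C}T_c(z)y(z)^c .
\]
Then $\Gamma_l(l)=2^n$. By adding a suitable rational multiple of $(z-l)^r$ to $T_0$, we also ensure that $\Gamma_l(u)\ne0$ for all users $u\ne l$. Define
\[
G_{li}(z)=\frac{F_{li}(z)\Gamma_l(z)}{(z-l)^r},\qquad\gamma_{ul}=\frac{(u-l)^r}{\Gamma_l(u)} .
\]

We check that $G_{li}$ is admissible. Write $\oplus$ for addition in $\mathcal C$. We have $y^by^{b'}=y^{b\oplus b'}\prod_{j:b_j=b'_j=1}(t_j^2+z)$. Hence $F_{li}\Gamma_l=\sum_c\tilde P_c\,y^c$, where the $\tilde P_c$ are polynomials of degree less than $124m+r+m$, and
\[
\tilde P_c\,y^c=\sum_{b\in\mathcal C}(P_{ib}\,y^b)(T_{b\oplus c}\,y^{b\oplus c})=F_{li}+O((z-l)^r)=O((z-l)^r).
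\]
Since $y(l)^c\ne0$, each $\tilde P_c$ is divisible by $(z-l)^r$, as required.

Base station $l$ uses the coefficient vectors of $w_SG_{li}$, for all $i$ and $S$. At its own user, they produce the numbers $2^n\ell_i(y_l)w_S$, which are independent by Lemma~\ref{lem:roots}(c). At $u\ne l$, we have $\gamma_{ul}w_SG_{li}(u)=w_SF_{li}(u)$. This lies in $V_{\mathcal A}$ by Lemma~\ref{lem:roots}(b), because $u-l$ is rational. Taking $\mathcal N_u=V_{\mathcal A}$ gives $N=2^{mL}|\mathcal A|$ and $D\ge2^nN/15$.
\end{IEEEproof}

The next lemma passes to $K$ users per cell. It also lets several users of a cell divide the interference among themselves, which is needed when $\tau$ is close to $KL$.

\begin{lemma}\label{lem:split}
Suppose that a design for one user per cell has length $q$ and ratio $\rho$, and that $t_0$ is transcendental over its field. For each $1\le k\le K$, there is a design for $K$ users per cell of length $kq+(K-k)L$ and ratio $\lfloor K/k\rfloor\rho$.
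\end{lemma}

\begin{IEEEproof}
Let $g=\lfloor K/k\rfloor$. Partition every cell in the same way into $k$ groups of size at least $g$. Give the $k$ groups disjoint sets of pilot coordinates. It suffices to treat one group, of size $g'\ge g$, with $q+(g'-1)L$ coordinates.

Denote its users in cell $j$ by $(j,0),\dots,(j,g'-1)$. Each user $(j,i)$ with $i\ge1$ gets its own new unit vector $\ul e_{ji}$ as pilot. User $(j,0)$ gets $\ul\phi_j-\sum_{i\ge1}\ul e_{ji}$. For any $\ul b\in\R^q$, the new coordinates can then be chosen to produce any outputs whose sum in each cell $j$ is $\ul\phi_j^T\ul b$.

For user $(l,i)$, take the $gD$ vectors $\ul b=t_0^{i'}\ul b_{lh}$, with $0\le i'<g$ and $h\le D$. Extend each so that the whole output $\ul\phi_l^T\ul b$ in cell $l$ goes to $(l,i)$, and the whole output $\ul\phi_j^T\ul b$ in each other cell $j$ goes to $(j,i')$. Then (D2) holds, and (D1) holds because $t_0$ is transcendental. Condition (D3) holds for user $(j,i')$ with the factors $\gamma_{jl}$ and the space $t_0^{i'}\mathcal N_j$.
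\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $L\ge2$, $K\le\tau<KL$ and $\kappa=K-\lfloor\tau/L\rfloor$. For generic propagation factors,
\[
\frac{\kappa}{\tau+\kappa}\le1-d^+\le1-d^-\le C_0\,\frac\kappa\tau\log\frac{2\tau}{K},
\]
where $C_0=12/c_0$ is an absolute constant. Moreover, $d^-\ge1/2$, and $d^-\ge3/5$ if $\tau\ge2K$.
\end{theorem}

\begin{IEEEproof}
The first inequality is Theorem~\ref{thm:conv}. Choose the $t_j$ algebraically independent over the field generated by the propagation factors. The fields of all our designs lie in an algebraic extension of $\Q(t_0,\dots,t_m)$. Hence Lemma~\ref{lem:rate} applies to them, and a design of ratio $\rho$ gives $1-d^-\le1/(1+\rho)$. The trivial design and Lemma~\ref{lem:two}, combined with Lemma~\ref{lem:split} for $k=K$, give the bounds $1/2$ and $3/5$.

If $2\kappa\ge K$, apply Lemmas~\ref{lem:long} and~\ref{lem:split} with $k=K$ and $q=\lfloor\tau/K\rfloor\ge\tau/(4\kappa)$. The length is at most $\tau$, and the ratio is at least $c_0\tau/(4\kappa\log(2\tau/K))$.

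If $2\kappa<K$, take $k=2\kappa$ and $q=\lfloor L/2\rfloor\ge L/3$. The length is at most $(K-\kappa)L\le\tau$. In this case $KL/2<\tau<KL$, so the ratio is at least
\[
\frac K{4\kappa}\cdot\frac{c_0L}{3\log L}\ge\frac{c_0\tau}{12\kappa\log(2\tau/K)} .
\]
In both cases, $1/\rho$ is at most the claimed bound.
\end{IEEEproof}

Since $\kappa\le\tau$, the outer bounds in Theorem~\ref{thm:main} differ by a factor of at most $2C_0\log(2\tau/K)$. Finally, we account for the time spent on training.

\begin{corollary}\label{cor:net}
Let $L\ge T\ge2K$, let the propagation factors be generic, and put $d_{\rm net}=\max_{1\le\tau<T}(1-\tau/T)\,d^\pm$, with either sign. Then
\[
\frac12\sqrt{\frac KT}\le1-d_{\rm net}\le(C_0+2)\sqrt{\frac KT\log\frac{2T}K}.
\]
\end{corollary}

\begin{IEEEproof}
Here $\kappa=K$ for every $\tau<T$. If $\tau\ge\sqrt{KT}$, the overhead is at least $\sqrt{K/T}$. Otherwise, Theorem~\ref{thm:conv} gives a loss of at least $K/(\tau+K)\ge\frac12\sqrt{K/T}$. For the upper bound, take $\tau=\lceil\sqrt{KT\log(2T/K)}\rceil$. If $\tau\ge T$, the bound is trivial. If not, add $\tau/T$ to the loss in Theorem~\ref{thm:main}.
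\end{IEEEproof}

\begin{remark}
Our pilots do not depend on $M$, and one choice of them works for almost all propagation factors. The precoders, however, use these factors exactly. The limit $M\to\infty$ is taken with $L$ fixed, and we claim no rate of convergence that is uniform in $L$. The construction needs extremely large arrays, so the theorem describes capacity rather than a practical scheme. The constant $C_0$ has not been optimized.
\end{remark}

\section{Conclusion}\label{sec:conc}

For generic propagation factors, neither rate saturation nor the factor $1/2$ caused by pilot reuse is a limit of noncooperative multi-cell TDD systems. With non-orthogonal pilots and aligned precoding, the pre-log of every user tends to one as $\tau/K$ grows, uniformly in the number of cells. The remaining loss is $\kappa/\tau$, up to a factor $O(\log(2\tau/K))$. We have not determined whether this logarithm is necessary. The exact pre-log also remains open. For example, with $K=1$, $\tau=2$ and $L\ge3$, our bounds place it between $3/5$ and $2/3$.

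\begin{thebibliography}{16}

\bibitem{JAMV} J.~Jose, A.~Ashikhmin, T.~L. Marzetta, and S.~Vishwanath, ``Pilot contamination and precoding in multi-cell TDD systems,'' arXiv:0901.1703.

\bibitem{SMMO1} M.~Shahrbaf Motlagh, S.~Majhi, P.~Mitran, and H.~Ochiai, ``On downlink interference decoding in multi-cell massive MIMO systems,'' arXiv:2110.07107.

\bibitem{SMMO2} M.~Shahrbaf Motlagh, S.~Majhi, P.~Mitran, and H.~Ochiai, ``On rate-splitting with non-unique decoding in multi-cell massive MIMO systems,'' arXiv:2208.03532.

\bibitem{Mar} T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, 2010.

\bibitem{AML} A.~Ashikhmin, T.~L. Marzetta, and L.~Li, ``Interference reduction in multi-cell massive MIMO systems I: Large-scale fading precoding and decoding,'' arXiv:1411.4182.

\bibitem{YGFL} H.~Yin, D.~Gesbert, M.~Filippou, and Y.~Liu, ``A coordinated approach to channel estimation in large-scale multiple-antenna systems,'' arXiv:1203.5924.

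\bibitem{BHS} E.~Bj\"ornson, J.~Hoydis, and L.~Sanguinetti, ``Massive MIMO has unlimited capacity,'' arXiv:1705.00538.

\bibitem{AYSK} N.~Akbar, N.~Yang, P.~Sadeghi, and R.~A. Kennedy, ``Multi-cell multiuser massive MIMO networks: User capacity analysis and pilot design,'' arXiv:1511.07568.

\bibitem{VBL} T.~Van Chien, E.~Bj\"ornson, and E.~G. Larsson, ``Joint pilot design and uplink power allocation in multi-cell massive MIMO systems,'' arXiv:1707.03072.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' arXiv:0908.2282.

\bibitem{WSV} Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

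\bibitem{SB} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866.

\bibitem{GJ} T.~Gou and S.~A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO interference channel,'' arXiv:0809.0099.

\bibitem{SY} G.~Sridharan and W.~Yu, ``Degrees of freedom of MIMO cellular networks: Decomposition and linear beamforming design,'' arXiv:1312.2681.

\bibitem{HUB} J.~Herzog, B.~Ulrich, and J.~Backelin, ``Linear maximal Cohen--Macaulay modules over strict complete intersections,'' \emph{J. Pure Appl. Algebra}, vol.~71, 1991.

\end{thebibliography}
\end{document}
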